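\documentclass[abstract]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{microtype}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{proofidea}{\par\smallskip\noindent\emph{Proof idea.}}{\par\smallskip}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ta}{\mathrm{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
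\newcommand{\ser}[1]{\lVert #1\rVert}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\equals}{equals}
\DeclareMathOperator{\tsbottom}{bottom}

\allowdisplaybreaks

\title{Equivalence of weighted multiple context-free grammars is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
  We show that it is undecidable whether two multiple context-free grammars of fan-out~3, or two 3-restricted tree stack automata, give every word the same multiplicity or the same probability.
  It is even undecidable whether a probabilistic 3-restricted tree stack automaton outputs fair coin tosses.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

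A basic question about any formalism for describing languages is whether one can tell that two descriptions mean the same.
The answer may change when derivations are counted.
Language equivalence is undecidable for context-free grammars~\cite{BarPerSha61} and for nondeterministic multitape automata.
Nevertheless, Harju and Karhum\"aki~\cite{HarKar91} showed that one can decide whether two multitape automata have equally many accepting runs on every input, which extends the classical result for one tape~\cite{Sch61}.
For context-free grammars, this \emph{multiplicity equivalence problem} has been open for decades.
It contains the equivalence problem for deterministic pushdown automata, which S\'enizergues~\cite{Sen01} proved decidable, and it is interreducible with the equivalence problem for probabilistic pushdown automata~\cite{ForJanKieWor14}.
It is decidable if the terminals commute \cite[Ch.~IV]{SalSoi78} or if only the words of a given bounded language are compared~\cite{BalCleNosShiWor23}.

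The same question arises for multiple context-free grammars~\cite{SekMatFujKas91}, whose weighted and probabilistic versions~\cite{Den15} are used to model discontinuous constituents~\cite{KalMai13} and RNA pseudoknots~\cite{KatSekKas06}.
Denkinger~\cite{Den16} proved that grammars of fan-out~$k$ generate the languages of $k$-restricted tree stack automata.
Li, Murawski, and Ong~\cite{LiMurOng22} then showed that the probabilistic version of these automata retains good properties of probabilistic pushdown automata: almost-sure termination and $\omega$-regular model checking are decidable.
Undecidability is known for models that can copy their arguments.
This concerns almost-sure termination of probabilistic recursion schemes of order two~\cite{KobDalGre20} and, by a recent result of Xiao and Sun~\cite{XiaSun26}, tree equivalence of deterministic recursion schemes of order four.
Multiple context-free grammars cannot copy.
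To our knowledge, their multiplicity equivalence problem has not been settled for any fan-out.

We prove that it is undecidable for every fan-out $k \geq 3$, and that the same holds for probabilistic grammars and for $k$-restricted tree stack automata, see Theorem~\ref{thm:main}.
The cases $k = 1$ and $k = 2$ remain open.
The obstacle to a reduction is that a grammar cannot compare what two independent subderivations have generated.
We let the comparison be done by cancellation.
In Section~\ref{sec:arithmetic} we construct non-terminals with weights $\pm 1$ that multiply or divide a number by a constant, in the sense that the derivations whose result is too large cancel each other.
In Section~\ref{sec:undecidability} we use them to run a register machine forwards and then backwards, which also eliminates the results that are too small.

This last step is a known technique.
Arithmetic that may err in one direction goes back to Rabin's and Hack's work on Petri nets~\cite{Hac76}, and detecting losses by demanding that an initial value is restored is familiar from lossy counter machines~\cite{May03,Sch10}.
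Cancelling terms by exchanging two parts that happen to fit is also a classical device~\cite{GesVie85}.
The new ingredient is the mutual recursion of Construction~\ref{con:arithmetic}, in which such exchanges enforce an inequality between unbounded numbers.

\section{Preliminaries}
\label{sec:preliminaries}

We write $\NN$ for $\{0, 1, 2, \ldots\}$ and $[n]$ for $\{1, \ldots, n\}$.
Let $\Sigma$ be an alphabet.
The number of occurrences of $\sigma \in \Sigma$ in $w \in \Sigma^*$ is $|w|_\sigma$.
A \emph{series} is a function $F$ from $\Sigma^*$ to a commutative semiring, by default $\ZZ$.
We write it as a formal sum of words and say that $w$ \emph{occurs in} $F$ if $F(w) \neq 0$.
Series are added pointwise and multiplied by $(FF')(w) = \sum_{w = uv} F(u) F'(v)$.
This product is not commutative.
In all infinite sums of series below, each word occurs in only finitely many summands.

\subsection{Weighted multiple context-free grammars}

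We use the notation of \cite{Den16}.
A \emph{composition function} of sort $(s_1 \cdots s_b, s)$ is an expression $f = [u_1, \ldots, u_s]$ where $u_1, \ldots, u_s$ are words over $\Sigma$ and the variables $x_i^m$ ($i \in [b]$, $m \in [s_i]$), and each of these variables occurs exactly once in $u_1 \cdots u_s$.
It maps $b$ tuples of words to one tuple by replacing $x_i^m$ with the $m$-th component of the $i$-th argument.
Thus we only allow linear, non-deleting functions.

\begin{definition}
  A \emph{multiple context-free grammar of fan-out $k$ (short: $k$-MCFG)} is a tuple $G = (N, \Sigma, S, R)$.
  Here $N$ is a finite set of \emph{non-terminals}, each with a \emph{fan-out} in $[k]$; the \emph{initial non-terminal} $S \in N$ has fan-out~1; and $R$ is a finite set of \emph{rules} $A \to f(A_1, \ldots, A_b)$ in which the sort of $f$ agrees with the fan-outs of $A_1, \ldots, A_b, A$.
  For a commutative semiring $K$, a \emph{$K$-weighted $k$-MCFG} additionally has a function $\wt\colon R \to K$.
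\end{definition}

The \emph{rank} of a rule $\rho = A \to f(A_1, \ldots, A_b)$ is $b$.
A \emph{derivation from $A$} is a finite tree $d = \rho(d_1, \ldots, d_b)$ where $\rho$ is such a rule and each $d_i$ is a derivation from $A_i$.
It \emph{generates} the tuple $\sem{d} = f(\sem{d_1}, \ldots, \sem{d_b})$, and $\wt(d)$ is the product of the weights of the rules at its nodes.
Derivations from $S$ are \emph{complete}.

We call $G$ \emph{binary} if all rules have rank at most~2, and \emph{growing} if every rule of rank 0 or~1 contains a terminal.
In a growing grammar, a derivation of a tuple of total length $n$ has at most $n$ nodes of rank 0 or~1, and hence fewer than $2n$ nodes.
So the \emph{series of $G$},
\[
  \ser{G} = \sum_{d \text{ complete}} \wt(d)\, \sem{d}\,,
\]
is well defined.
All grammars in this paper are growing.
A grammar without weights is regarded as $\NN$-weighted with all weights equal to~1.
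Then $\ser{G}(w)$ is the number of complete derivations of $w$, the \emph{multiplicity} of $w$.

A $\QQ$-weighted grammar is \emph{probabilistic} if its weights are positive and, for each non-terminal, the weights of the rules with that left-hand side sum to~1.
It is \emph{consistent} if moreover $\sum_w \ser{G}(w) = 1$.

\subsection{Tree stack automata}

A \emph{tree stack} over an alphabet $\Gamma$ is a finite tree together with a pointer to one of its nodes.
The children of a node have distinct positive numbers, the root is labelled $@$, and the other nodes have labels in $\Gamma$.
The \emph{predicates} are $\tsbottom$ (the pointer is at the root), $\equals(\gamma)$ (the current label is $\gamma$), and the predicate that always holds.
The \emph{instructions} are $\id$ (do nothing), $\push_i(\gamma)$ (create the missing child $i$ with label $\gamma$ and move there), $\up_i$ (move to the existing child $i$), $\down$ (move to the parent), and $\set(\gamma)$ (relabel the current node, which must not be the root).

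\begin{definition}[{\cite[Sec.~3]{Den16}}]
  A \emph{tree stack automaton (short: TSA)} has finitely many states, among them an initial state and some final states, and finitely many \emph{transitions} $(q, \omega, p, f, q')$, each made up of a source state, an element of $\Sigma \cup \{\eps\}$, a predicate, an instruction, and a target state.
\end{definition}

A transition is \emph{applicable} if the automaton is in its source state, its predicate holds, and its instruction is defined.
A \emph{run} is a sequence of successively applicable transitions that starts in the initial state with the one-node tree stack.
Its \emph{word} is the concatenation of the symbols $\omega$, and it is \emph{valid} if it ends in a final state.
The automaton is \emph{$k$-restricted} if no valid run enters any node more than $k$ times by $\push$- or $\up$-instructions.
Our automata will obey this bound in all runs.

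In a \emph{probabilistic TSA} $\cM$, no transition leaves a final state, and the transitions have positive rational weights such that those applicable after any non-valid run sum to~1.
We regard the word of a run as output: $\ser{\cM}(w)$ is the sum, over the valid runs with word $w$, of the products of their weights.
We call $\cM$ \emph{terminating} if $\sum_w \ser{\cM}(w) = 1$.

\section{Arithmetic by cancellation}
\label{sec:arithmetic}

Let $\Sigma$ contain the symbols $\ta$ and $\#$.
Informally, we read a triple $(\alpha, \beta, \ta^n)$ as a device with one input and one output.
An input $j$ is supplied by placing $\ta^j$ between $\alpha$ and $\beta$, and the output is $n$.
The resulting word $\alpha\, \ta^j \beta$ becomes a factor of the generated word, while $\ta^n$ is handed to the next device.
A single derivation fixes its output without knowing its input.
But whether two derivations produce the same factor, and thus cancel, does depend on the input.

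\subsection{Non-terminals as matrices}

Throughout this section, all non-terminals have fan-out~3, all weights are $\pm 1$, and all rules use the following composition functions, where $t \in \NN$ and $\sigma \in \Sigma \setminus \{\ta, \#\}$:
\begin{align*}
  e_t &= [\,\eps,\ \#,\ \ta^t\,]\,, &
  f_t &= [\,x_1^1,\ \ x_1^2\, x_2^1 x_1^3 x_2^2,\ \ x_2^3\, \ta^t\,]\,, \\
  h_\sigma &= [\,\sigma x_1^1,\ x_1^2,\ x_1^3\,]\,, &
  g_t &= [\,x_2^1 x_1^3 x_2^2\, x_1^1,\ \ x_1^2,\ \ x_2^3\, \ta^t\,]\,.
\end{align*}
Such rules are binary and growing.
By induction, every derivation generates a triple $(\alpha, \beta, \ta^n)$ in which $\beta$ ends with $\#$.
Both $f_t$ and $g_t$ feed the output of the first argument into the second argument.
They differ only in the order of the two resulting factors.

\begin{definition}
  The \emph{matrix} of a set $\cX$ of derivations has, for all $j, n \in \NN$, the entry
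  \[
    \cX(j, n) = \sum_{\substack{d \in \cX \\ \sem{d} = (\alpha, \beta, \ta^n)}} \wt(d)\; \alpha\, \ta^j \beta\,.
  \]
  For $n < 0$ we put $\cX(j, n) = 0$.
  For a non-terminal $X$, we write $X(j, n)$ for the entries of the matrix of the set of all derivations from $X$.
\end{definition}

Only the finitely many derivations of triples of total length $|w| - j + n$ contribute to the coefficient of $w$, so the entries are well-defined series.
The matrix of a disjoint union is the sum of the matrices of its parts.

\begin{lemma}\label{lem:matrix}
  Let $\rho$ be a rule and let $\cX$ and $\cY$ be sets of derivations from its first and second right-hand side non-terminal, as far as these exist.
  Consider the derivations with root $\rho$ whose direct subtrees are taken from $\cX$ and $\cY$.
  The entry $(j, n)$ of their matrix is $\wt(\rho)$ times
  \begin{align*}
    &\ta^j \# \text{ for } n = t \text{, and } 0 \text{ for } n \neq t && \text{if $\rho$ uses $e_t$,} \\
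    &\sigma\, \cX(j, n) && \text{if $\rho$ uses $h_\sigma$,} \\
    &\textstyle\sum_{m \in \NN} \cX(j, m)\, \cY(m, n - t) && \text{if $\rho$ uses $f_t$, and} \\
    &\textstyle\sum_{m \in \NN} \cY(m, n - t)\, \cX(j, m) && \text{if $\rho$ uses $g_t$.}
  \end{align*}
\end{lemma}
\begin{proof}
  The first two cases are immediate.
  Let the subtrees generate $(\alpha, \beta, \ta^m)$ and $(\alpha', \beta', \ta^{n-t})$.
  Then $f_t$ yields $(\alpha,\, \beta \alpha' \ta^m \beta',\, \ta^n)$ and $g_t$ yields $(\alpha' \ta^m \beta' \alpha,\, \beta,\, \ta^n)$.
  Inserting $\ta^j$ gives $(\alpha \ta^j \beta)(\alpha' \ta^m \beta')$ and $(\alpha' \ta^m \beta')(\alpha \ta^j \beta)$, respectively.
  Now sum over all pairs of subtrees.
  The sums over $m$ are defined because the words in $\cY(m, n-t)$ have length at least $m$.
\end{proof}

The \emph{degree} of a word $w$ is $|w|_\#$.
For a series $F$, let $F^{(s)}$ be its restriction to the words of degree $s$.
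If $F \neq 0$, its \emph{lowest part} is the non-zero $F^{(s)}$ with the least $s$.
We call $F$ \emph{sharp} if $F \neq 0$, every word that occurs in $F$ ends with $\#$, and all non-zero coefficients of the lowest part of $F$ are $\pm 1$.

\begin{lemma}\label{lem:sharp}
  The product of two sharp series is sharp.
\end{lemma}
\begin{proof}
  Let $U$ and $V$ be the lowest parts of the factors, and let $s$ be the degree of the words in $U$.
  If $u$ occurs in $U$ and $v$ in $V$, then $u$ is the prefix of $uv$ that ends with the $s$-th $\#$.
  So different pairs $(u, v)$ give different words.
  Hence $UV$ is non-zero with coefficients in $\{0, \pm 1\}$, and it is the lowest part of the product.
\end{proof}

\subsection{Multiplication and division}

We now construct non-terminals for the functions $x \mapsto cx + r$ and for their inverses.
The idea is to apply a function, then its inverse, and then the function again, and to subtract the same three factors in reverse order.
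If nothing is lost on the way, then the first and the third factor agree and the difference vanishes.
So the output of this combination is \emph{strictly} smaller than the value of the function, and we can afford to increase it.

\begin{construction}\label{con:arithmetic}
  Let $c \geq 2$ and $\cW_c = \{M_r, D_r \mid 0 \leq r < c\}$.
  We put $\bar{M}_r = D_r$ and $\bar{D}_r = M_r$, and we assign to each $X \in \cW_c$ an increasing bijection $\varphi_X$ of $\QQ$, namely
  \[
    \varphi_{M_r}(x) = cx + r \qquad\text{and}\qquad \varphi_{D_r}(x) = (x - r)/c\,.
  \]
  Thus $\varphi_{\bar{X}} = \varphi_X^{-1}$.
  The non-terminals are $X$, $X'$, and $X''$ for each $X \in \cW_c$.
  There are the rules
  \[
    M_r \to e_r()\,, \qquad D_0 \to e_0()\,, \qquad X' \to f_0(X, \bar{X})\,, \qquad X'' \to g_0(X, \bar{X})
  \]
  of weight~1, for all $0 \leq r < c$ and $X \in \cW_c$.
  Moreover, there are the rules
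  \[
    Z \to f_t(X', X) \ \text{ of weight } 1 \qquad\text{and}\qquad Z \to g_t(X'', X) \ \text{ of weight } {-1}
  \]
  for each of the following triples $(X, Z, t)$:
  \[
    (M_r, M_r, c) \ \text{ for } 0 \leq r < c\,, \qquad
    (D_r, D_{r+1}, 0) \ \text{ for } 0 \leq r < c - 1\,, \qquad
    (D_{c-1}, D_0, 1)\,.
  \]
\end{construction}

A \emph{column} is a pair $(X, n) \in \cW_c \times \NN$ for which $\theta = \varphi_X^{-1}(n)$ is in $\NN$.
We call $\theta$ its \emph{threshold}; note that $n \leq \varphi_X(j)$ if and only if $j \geq \theta$.
The \emph{partner} of $(X, n)$ is the column $(\bar{X}, \theta)$, which has threshold $n$.
The \emph{successor} of $(X, n)$ is $(Z, n + t)$, where $(X, Z, t)$ is the unique triple above that begins with $X$.

Explicitly, the columns are $(M_r, ci + r)$ with threshold $i$ and $(D_r, i)$ with threshold $ci + r$, for $i \in \NN$, and these two are partners.
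Passing to the successor increases the threshold by exactly~1.
The columns with threshold~0 are $(M_r, r)$ and $(D_0, 0)$, and every other column is the successor of exactly one column.

\begin{lemma}\label{lem:recursion}
  Let $X \in \cW_c$ and $j, n \in \NN$.
  \begin{enumerate}
    \item If $(X, n)$ is not a column, then $X(j, n) = 0$.
    \item If $(X, n)$ is a column with threshold~0, then $X(j, n) = \ta^j \#$.
    \item If $(X, n)$ is a column with successor $(Z, n')$, then
      \begin{equation}\label{eq:recursion}
        Z(j, n') = \sum_{m, \ell \in \NN} \Big( X(j, m)\, \bar{X}(m, \ell)\, X(\ell, n) - X(\ell, n)\, \bar{X}(m, \ell)\, X(j, m) \Big)\,.
      \end{equation}
  \end{enumerate}
\end{lemma}
\begin{proof}
  (for~1)~Every pair $(D_r, n)$ is a column.
  The output of a derivation from $M_r$ is either $r$, or $c$ plus the output of a smaller derivation from $M_r$.
  Hence it lies in $r + c\NN$.

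  (for~2)~The rules of rank~2 for $M_r$ and $D_0$ give outputs of at least $c$ and~1, respectively.
  So only the rules of rank~0 contribute to the columns $(M_r, r)$ and $(D_0, 0)$.

  (for~3)~The rules of rank~0 contribute only to columns with threshold~0.
  Lemma~\ref{lem:matrix} therefore gives
  \[
    Z(j, n') = \sum_\ell X'(j, \ell)\, X(\ell, n) - \sum_\ell X(\ell, n)\, X''(j, \ell)\,,
  \]
  where $X'(j, \ell) = \sum_m X(j, m) \bar{X}(m, \ell)$ and $X''(j, \ell) = \sum_m \bar{X}(m, \ell) X(j, m)$.
\end{proof}

Let us split \eqref{eq:recursion} by degree.
Every word in a matrix entry contains $\#$.
Hence $Z(j, n')^{(s)}$ is the sum of the terms
\begin{equation}\label{eq:term}
  X(j, m)^{(s_1)}\, \bar{X}(m, \ell)^{(s_2)}\, X(\ell, n)^{(s_3)} - X(\ell, n)^{(s_3)}\, \bar{X}(m, \ell)^{(s_2)}\, X(j, m)^{(s_1)}
\end{equation}
over all $m, \ell \in \NN$ and all $s_1, s_2, s_3 \geq 1$ with $s_1 + s_2 + s_3 = s$.
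In particular, $s_1, s_2, s_3 < s$.
If such a term is non-zero, then so is each of the three series in it.

\begin{example}
  Let $c = 2$.
  The two smallest derivations from $D_1$ generate $(\eps, \#\#\#, \eps)$ with weight~1 and $(\#\#, \#, \eps)$ with weight~$-1$.
  Thus
  \[
    U_j := D_1(j, 0)^{(3)} = \ta^j \#\#\# - \#\# \ta^j \#\,.
  \]
  This vanishes exactly for $j = 0$, that is, when the output 0 exceeds $(j-1)/2$.
  The column $(D_1, 0)$ has the partner $(M_1, 1)$ and the successor $(D_0, 1)$, and we obtain
  \[
    D_0(j, 1)^{(7)} = U_j\, \#\, U_1 - U_1\, \#\, U_j\,.
  \]
  This vanishes exactly for $j \in \{0, 1\}$, that is, when the output 1 exceeds $j/2$.
\end{example}

\begin{lemma}\label{lem:vanishing}
  Let $X \in \cW_c$ and $j, n \in \NN$.
  If $n > \varphi_X(j)$, then $X(j, n) = 0$.
\end{lemma}
\begin{proof}
  We show by induction on $s$, for all such entries at once, that the part of degree $s$ vanishes.
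  By Lemma~\ref{lem:recursion} we only need to consider columns, and for a column with threshold~0 the hypothesis never holds.
  So let $(Z, n')$ be the successor of a column $(X, n)$ with threshold $\theta$, and assume $n' > \varphi_Z(j)$.
  This means $j < \theta + 1$, and hence $\varphi_X(j) \leq n$.

  Consider a term \eqref{eq:term} whose three series are non-zero.
  The induction hypothesis gives $m \leq \varphi_X(j)$, $\ell \leq \varphi_X^{-1}(m)$, and $n \leq \varphi_X(\ell)$.
  Together,
  \[
    n \leq \varphi_X(\ell) \leq m \leq \varphi_X(j) \leq n\,,
  \]
  so $m = n$ and $\ell = j$.
  With $U = X(j, n)$ and $V = \bar{X}(n, j)$ we get
  \[
    Z(j, n')^{(s)} = \sum_{s_1 + s_2 + s_3 = s} \big( U^{(s_1)} V^{(s_2)} U^{(s_3)} - U^{(s_3)} V^{(s_2)} U^{(s_1)} \big)\,.
  \]
  Exchanging $s_1$ and $s_3$ shows that this sum is 0.
\end{proof}

It remains to see that the correct outputs survive.

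\begin{lemma}\label{lem:surviving}
  If $(X, n)$ is a column with threshold $\theta$ and $j \geq \theta$, then $X(j, n)$ is sharp.
\end{lemma}
\begin{proofidea}
  Larger outputs need larger derivations.
  Hence only one term \eqref{eq:term} has the least possible degree, and its two products can be told apart by the length of their first factor.
\end{proofidea}
\begin{proof}
  We assign a positive integer $\kappa$ to each column.
  For columns with threshold~0 it is~1.
  For the successor $(Z, n')$ of a column $(X, n)$ with threshold $\theta$, it is
  \[
    \kappa(Z, n') = 2\kappa(X, n) + \kappa(\bar{X}, \theta)\,.
  \]
  To see that this recursion is well founded, give the partners $(M_r, ci + r)$ and $(D_r, i)$ the height $ci + r$.
  Passing to the successor increases the height by $c$ or by~1.
  If $(X, n)$ and $(X, m)$ are columns with $n < m$, then the second is reached from the first by taking successors, and so $\kappa(X, n) < \kappa(X, m)$.

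  \smallskip\noindent
  \emph{Claim 1.}
  For every column $(X, n)$ and every $j$, if $X(j, n)^{(s)} \neq 0$, then $s \geq \kappa(X, n)$.

  We use induction on $s$.
  The claim is clear for threshold~0.
  Let $(Z, n')$ be the successor of a column $(X, n)$ with threshold $\theta$, and consider a non-zero term \eqref{eq:term}.
  By Lemma~\ref{lem:recursion}, both $(X, m)$ and $(\bar{X}, \ell)$ are columns.
  By Lemma~\ref{lem:vanishing} we have $n \leq \varphi_X(\ell) \leq m$, so $m \geq n$ and $\ell \geq \theta$.
  The induction hypothesis and the monotonicity of $\kappa$ yield
  \[
    s = s_1 + s_2 + s_3 \geq \kappa(X, m) + \kappa(\bar{X}, \ell) + \kappa(X, n) \geq \kappa(Z, n')\,.
  \]
  This proves Claim~1.

  Equality in the last display forces $m = n$, $\ell = \theta$, $s_1 = s_3 = \kappa(X, n)$, and $s_2 = \kappa(\bar{X}, \theta)$.
  Writing $U_i = X(i, n)^{(\kappa(X, n))}$ and $V = \bar{X}(n, \theta)^{(\kappa(\bar{X}, \theta))}$, we therefore have
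  \begin{equation}\label{eq:lowest}
    Z(j, n')^{(\kappa(Z, n'))} = U_j V U_\theta - U_\theta V U_j\,.
  \end{equation}

  \noindent
  \emph{Claim 2.}
  For every column $(X, n)$ with threshold $\theta$ there is a number $\lambda$ such that, for all $j \geq \theta$, the series $X(j, n)^{(\kappa(X, n))}$ is sharp and all words in it have length $j + \lambda$.

  We use induction on $\kappa$.
  For threshold~0 the series is $\ta^j \#$.
  Let $(Z, n')$ be as in \eqref{eq:lowest} and $j \geq \theta + 1$.
  The induction hypothesis applies to $U_j$ and $U_\theta$, with a common number $\lambda$.
  It also applies to $V$, with some number $\lambda'$, because $(\bar{X}, \theta)$ has threshold $n$.
  By Lemma~\ref{lem:sharp}, both products in \eqref{eq:lowest} are sharp, and all their words have the same degree.
  Consider the prefix of such a word that ends with the $\kappa(X, n)$-th $\#$.
  It has length $j + \lambda$ in the first product and length $\theta + \lambda$ in the second.
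  As $j \neq \theta$, no word occurs in both products, and so their difference is sharp.
  Its words have length $j + (2\lambda + \theta + n + \lambda')$.
  This proves Claim~2.

  The two claims together give the lemma.
\end{proof}

\begin{proposition}\label{prop:arithmetic}
  Let $X \in \cW_c$ and $j, n \in \NN$.
  Then $X(j, n)$ is 0 if $n > \varphi_X(j)$, and it is sharp if $n = \varphi_X(j)$.
\end{proposition}
\begin{proof}
  The first part is Lemma~\ref{lem:vanishing}.
  If $n = \varphi_X(j)$, then $(X, n)$ is a column with threshold $j$, and Lemma~\ref{lem:surviving} applies.
\end{proof}

\paragraph{The surviving series vanish on small matrices.}
Let $(X, n)$ have threshold $\theta \geq 1$.
Each $X(j, n)^{(s)}$ is a finite sum $\sum \pm\, \alpha\, \ta^j \beta$ whose signs and pairs $(\alpha, \beta)$ do not depend on $j$, and it is 0 for $j < \theta$.
By the Cayley--Hamilton theorem, it evaluates to 0 for \emph{every} $j$ whenever $\ta$ and $\#$ are replaced by $\theta \times \theta$ matrices over a field.
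Thus no test with commuting terminals, or with matrices of a fixed size, detects the columns with a large threshold.

\section{The undecidability of equivalence}
\label{sec:undecidability}

\subsection{Every register machine is simulated by a weighted 3-MCFG}

We take disjoint copies of Construction~\ref{con:arithmetic} for $c = 2$ and $c = 3$, write $M_{c,r}$ and $D_{c,r}$ for their non-terminals $M_r$ and $D_r$, and put $\cW = \cW_2 \cup \cW_3$.
Let $\Delta$ be a possibly empty alphabet that contains none of the auxiliary symbols $\ta, \#, \$, \flat, \bot$.

\begin{definition}
  A \emph{register machine} has a finite set of states, an initial state $q_0$, a halting state $q_{\mathrm{h}}$, and finitely many transitions, none of which leaves $q_{\mathrm{h}}$.
  Each transition has the form $(q, \sigma, q')$ with $\sigma \in \Delta \cup \{\$\}$ or the form $(q, X, q')$ with $X \in \cW$.
\end{definition}

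A \emph{path from $q$} is a sequence $\pi$ of consecutive transitions that leads from $q$ to $q_{\mathrm{h}}$.
Its \emph{input} $\inp(\pi)$ is the concatenation of the symbols $\sigma$ along it.
A transition $(q, X, q')$ changes the register value $x$ to $\varphi_X(x)$, and the other transitions keep the value.
A path is \emph{executable from $n \in \NN$} if, starting with the value $n$, all register values along it are in $\NN$.

\begin{lemma}[{after Minsky \cite[Ch.~14]{Min67}}]\label{lem:minsky}
  From a Turing machine that accepts $L \subseteq \Delta^*$ one can construct a register machine such that $\inp$ is a bijection from the paths from $q_0$ that are executable from~0 to the set $\{u\$ \mid u \in L\}$.
\end{lemma}
\begin{proof}
  We use the standard simulation of Turing machines by two counters \cite[Sec.~8.5]{HopMotUll07}.
  It yields a deterministic program with two counters, initially zero, that halts exactly after reading a word $u\$$ with $u \in L$.
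  Each instruction reads the next input symbol and branches on it, or increments a counter, or tests a counter for zero and decrements it if it is positive.

  We represent the counter values $i_2$ and $i_3$ by the register value $2^{i_2} 3^{i_3}$.
  A first transition with $M_{2,1}$ changes 0 to~1.
  Reading instructions become transitions $(q, \sigma, q')$.
  Incrementing $i_c$ becomes a transition with $M_{c,0}$.
  A test of $i_c$ becomes $c$ transitions, with $D_{c,0}, \ldots, D_{c,c-1}$, of which exactly one keeps the register in $\NN$.
  The one with $D_{c,0}$ performs the decrement.
  For $r \neq 0$, the one with $D_{c,r}$ leads to a new state, from which a transition with $M_{c,r}$ restores the register and enters the zero branch.
  The executable paths then correspond one-to-one to the halting computations of the program.
\end{proof}

The grammar guesses a path.
For each transition it applies the corresponding function, processes the rest of the path, and applies the inverse function.

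\begin{construction}\label{con:simulation}
  Given a register machine, we define a $\ZZ$-weighted 3-MCFG $G = (N, \Sigma, S, R)$ over $\Sigma = \Delta \cup \{\ta, \#, \$\}$.
  It has the non-terminals and rules of Construction~\ref{con:arithmetic} for $c \in \{2, 3\}$, further non-terminals $H_q$ and $B_\tau$ of fan-out~3, and the following rules of weight~1:
  \begin{align*}
    S &\to [\,x_1^1 x_1^2 x_1^3\, \ta\,](H_{q_0})\,, \\
    H_{q_{\mathrm{h}}} &\to f_0(M_{2,0}, D_{2,0})\,, \\
    H_q &\to h_\sigma(H_{q'}) && \text{for each transition } (q, \sigma, q')\,, \\
    H_q &\to f_0(B_\tau, \bar{X}) \quad\text{and}\quad B_\tau \to g_0(X, H_{q'}) && \text{for each transition } \tau = (q, X, q')\,.
  \end{align*}
\end{construction}

The grammar $G$ is binary and growing, and its weights are $\pm 1$.
The rules for the non-terminals $H_q$ in a derivation spell out a path.
For a path $\pi$ from $q$, let $H_\pi$ be the set of derivations from $H_q$ that spell out $\pi$.
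Then $H_q(j, n) = \sum_\pi H_\pi(j, n)$.

\begin{lemma}\label{lem:simulation}
  Let $\pi$ be a path and $j, n \in \NN$.
  \begin{enumerate}
    \item If $n > j$, then $H_\pi(j, n) = 0$.
    \item If $\pi$ is not executable from $n$, then $H_\pi(n, n) = 0$.
    \item If $\pi$ is executable from $n$, then $H_\pi(n, n) = \inp(\pi)\, F$ for a sharp series $F$ over $\{\ta, \#\}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on the length of $\pi$, together with Lemma~\ref{lem:matrix} and Proposition~\ref{prop:arithmetic}.

  If $\pi$ is empty, then $H_\pi(j, n) = \sum_m M_{2,0}(j, m)\, D_{2,0}(m, n)$.
  A non-zero summand has $2n \leq m \leq 2j$, which gives item~1.
  The path is executable from every $n$, and $H_\pi(n, n) = M_{2,0}(n, 2n)\, D_{2,0}(2n, n)$ is sharp by Lemma~\ref{lem:sharp}.

  If $\pi = (q, \sigma, q')\, \pi'$, then $H_\pi(j, n) = \sigma H_{\pi'}(j, n)$, and all three items carry over from $\pi'$.

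  If $\pi = (q, X, q')\, \pi'$, then
  \[
    H_\pi(j, n) = \sum_{m, \ell \in \NN} H_{\pi'}(m, \ell)\, X(j, m)\, \bar{X}(\ell, n)\,.
  \]
  A non-zero summand has $\varphi_X(n) \leq \ell \leq m \leq \varphi_X(j)$, where the middle inequality is item~1 for $\pi'$.
  As $\varphi_X$ is strictly increasing, item~1 follows.
  Now let $j = n$.
  Then only $\ell = m = \varphi_X(n)$ is possible.
  If this number is not in $\NN$, then the sum is 0 and $\pi$ is not executable from $n$.
  Otherwise
  \[
    H_\pi(n, n) = H_{\pi'}(m, m)\, X(n, m)\, \bar{X}(m, n)\,,
  \]
  where the last two factors are sharp series over $\{\ta, \#\}$.
  In this case $\pi$ is executable from $n$ if and only if $\pi'$ is executable from $m$.
  Items 2 and~3 follow from the induction hypothesis and Lemma~\ref{lem:sharp}.
\end{proof}

\begin{proposition}\label{prop:representation}
  From a Turing machine that accepts $L \subseteq \Delta^*$ one can construct a binary, growing 3-MCFG $G$ with weights $\pm 1$ such that
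  \[
    \ser{G} = \sum_{u \in L} u\, \$\, F_u\,,
  \]
  where each $F_u$ is a series over $\{\ta, \#\}$ that has a coefficient equal to $1$ or $-1$.
\end{proposition}
\begin{proof}
  Apply Construction~\ref{con:simulation} to the machine of Lemma~\ref{lem:minsky}.
  The rule for $S$ supplies the input~0, so $\ser{G} = \sum_{n \in \NN} H_{q_0}(0, n)\, \ta^{n+1}$.
  By item~1 of Lemma~\ref{lem:simulation}, this equals $H_{q_0}(0, 0)\, \ta$.
  By items 2 and~3, it is a sum with one summand $\inp(\pi)\, F\, \ta$, with $F$ sharp, for each path $\pi$ from $q_0$ that is executable from~0.
  Lemma~\ref{lem:minsky} gives the claim.
\end{proof}

\subsection{Signs can be replaced by multiplicities or by probabilities}

\begin{quote}
  \emph{In this subsection, let $G = (N, \Sigma, S, R)$ be a grammar from Construction~\ref{con:simulation}.}
\end{quote}

We split $G$ into a positive and a negative half by recording signs in the non-terminals, as is usual for algebraic series \cite[Ch.~IV]{SalSoi78}.
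A \emph{signed copy} of a rule $\rho = A \to f(A_1, \ldots, A_b)$ is a rule
\[
  (A, z) \to f\big((A_1, z_1), \ldots, (A_b, z_b)\big)
  \quad\text{with } z_1, \ldots, z_b \in \{\pm 1\} \text{ and } z = \wt(\rho)\, z_1 \cdots z_b\,.
\]

\begin{lemma}\label{lem:multiplicities}
  One can construct binary, growing 3-MCFGs $G_+$ and $G_-$ without weights such that $\ser{G_+} - \ser{G_-} = \ser{G}$.
\end{lemma}
\begin{proof}
  Both grammars consist of all signed copies of the rules of $G$.
  Their initial non-terminals are $(S, 1)$ and $(S, -1)$, respectively.
  By induction, erasing the signs is a bijection from the derivations from $(A, z)$ to the derivations of weight $z$ from $A$.
  It preserves the generated tuple.
\end{proof}

For context-free grammars, multiplicities were related to probabilities in \cite{ForJanKieWor14}.
In our case a direct construction is possible.

\begin{lemma}\label{lem:probabilities}
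  One can construct binary, growing, consistent probabilistic 3-MCFGs $P_+$ and $P_-$ such that $\ser{P_+} = \ser{P_-}$ if and only if $\ser{G} = 0$.
\end{lemma}
\begin{proofidea}
  Every rule gets the same small probability.
  The remaining probability goes to a new leaf that can carry either sign, so that it contributes equally to both grammars.
\end{proofidea}
\begin{proof}
  Let $\eta = 1/(4|R|)$.
  The grammars have the terminals $\Sigma \cup \{\flat, \bot\}$, the initial non-terminals $(S, 1)$ and $(S, -1)$, respectively, and the following common rules:
  \begin{itemize}
    \item every signed copy of a rule of rank $b \geq 1$, with probability $\eta / 2^{b-1}$;
    \item for every rule $A \to e_t()$, the rules $(A, 1) \to [\eps, \#, \ta^t]()$ and $(A, -1) \to [\eps, \flat, \ta^t]()$, each with probability $\eta$;
    \item for every $(A, z)$, the rule $(A, z) \to [\bot, \eps, \ldots, \eps]()$ with probability $1 - \eta\, n_A$, where $n_A$ is the number of rules of $G$ with left-hand side $A$.
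  \end{itemize}
  A rule for $A$ of rank $b \geq 1$ has $2^{b-1}$ signed copies with left-hand side $(A, z)$, so the grammars are probabilistic.
  In a random derivation, the expected number of children of a node is at most $2\eta|R| = 1/2$.
  Hence the expected number of nodes is at most~2, and the grammars are consistent.

  In a derivation, the signs of the leaves can be chosen freely, and they determine all other signs.
  The sign of the root is the product of the signs of the leaves and the weights in $G$ of the rules at the inner nodes.
  Suppose that $w$ contains $\bot$.
  Flipping the sign of the leftmost leaf with $\bot$, and of its ancestors, is then a probability-preserving bijection between the derivations of $w$ in $P_+$ and those in $P_-$.
  So $\ser{P_+}(w) = \ser{P_-}(w)$.

  Suppose that $w$ does not contain $\bot$, and let $v$ be obtained from $w$ by replacing each $\flat$ with $\#$.
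  In a derivation of $v$ in $G$, the leaves correspond one-to-one to the occurrences of $\#$.
  Hence each such derivation $d$ lifts to exactly one derivation of $w$ from $(S, 1)$ or $(S, -1)$, and the sign of its root is $(-1)^{|w|_\flat} \wt(d)$.
  The derivation $d$ has $|v|_\#$ leaves and $|v|_\# - 1$ nodes of rank~2.
  Its nodes of rank~1 are the root and one node for each occurrence in $v$ of a symbol from $\Delta \cup \{\$\}$.
  So all these lifts have the same probability $p_v > 0$, and
  \[
    \ser{P_+}(w) - \ser{P_-}(w) = (-1)^{|w|_\flat}\, p_v\, \ser{G}(v)\,.
  \]
  (If $v$ has no derivation, take $p_v = 1$.)
  The claim follows.
\end{proof}

\subsection{Every MCFG has a restricted TSA with the same weights}

The following is a variant of the construction of Denkinger \cite[Sec.~4.1]{Den16}, which builds on \cite{Vil02}.
We include it because we need a bijection between derivations and valid runs, and because choosing a rule has to be the only choice that the automaton makes.

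\begin{construction}\label{con:automaton}
  Let $G$ be a $k$-MCFG with initial non-terminal $S$.
  The stack symbols of the TSA $\cM(G)$ are $\Box$ and the triples $(\rho, V, y)$, where $\rho = A \to [u_1, \ldots, u_s](A_1, \ldots, A_b)$ is a rule, $V \subseteq [b]$ lists the children created so far, and $y$ is the unprocessed suffix of some $u_m$.
  The initial state is $\mathit{start}$ and the only final state is $\mathit{end}$.
  For all such symbols, all $m \in [s]$, and all $\sigma \in \Sigma$, the transitions are
  \begin{align*}
    &\big(\mathit{start}, \eps, \tsbottom, \push_1(\Box), \mathit{new}_{S,1}\big)\,, \\
    &\big(\mathit{new}_{A,m}, \eps, \equals(\Box), \set(\rho, \emptyset, u_m), \mathit{work}\big)\,, \tag{$*$} \\
    &\big(\mathit{old}_m, \eps, \equals(\rho, V, \eps), \set(\rho, V, u_m), \mathit{work}\big)\,, \\
    &\big(\mathit{work}, \sigma, \equals(\rho, V, \sigma y), \set(\rho, V, y), \mathit{work}\big)\,, \\
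    &\big(\mathit{work}, \eps, \equals(\rho, V, \eps), \down, \mathit{work}\big)\,, \\
    &\big(\mathit{work}, \eps, \tsbottom, \id, \mathit{end}\big)\,.
  \end{align*}
  In addition, for each stack symbol $\gamma = (\rho, V, x_i^m y)$, there are a state $\mathit{call}_\gamma$ and the transitions
  \begin{align*}
    &\big(\mathit{work}, \eps, \equals(\gamma), \set(\rho, V \cup \{i\}, y), \mathit{call}_\gamma\big)\,, \\
    &\big(\mathit{call}_\gamma, \eps, \mathrm{true}, \push_i(\Box), \mathit{new}_{A_i,m}\big) && \text{if } i \notin V\,, \\
    &\big(\mathit{call}_\gamma, \eps, \mathrm{true}, \up_i, \mathit{old}_m\big) && \text{if } i \in V\,.
  \end{align*}
  If $G$ is probabilistic, then $(*)$ has the weight of $\rho$ and all other transitions have weight~1.
\end{construction}

\begin{lemma}\label{lem:automaton}
  The TSA $\cM(G)$ is $k$-restricted, and its valid runs with word $w$ are in bijection with the complete derivations of $w$.
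  If $G$ is probabilistic, then so is $\cM(G)$, and $\ser{\cM(G)} = \ser{G}$.
\end{lemma}
\begin{proof}
  Say that a node is \emph{called for $m$} when it is entered in a state $\mathit{new}_{A,m}$ or $\mathit{old}_m$.
  The rule at a node is chosen in its first call and never changes.
  During a call for $m$, the automaton processes $u_m$ once from left to right, calls child $i$ for $m'$ at each variable $x_i^{m'}$, and then returns to the parent.
  Node~1 is called once, and every variable occurs exactly once in its rule.
  By induction on the depth, every run calls each node at most once for each component, which gives $k$-restrictedness.
  Likewise, a valid run calls each node exactly once for each component and creates all children that its rule requires.

  The rules stored at node~1 and above by a valid run therefore form a complete derivation $d$.
  By structural induction, the word of a call for $m$ is the $m$-th component of the tuple generated by the subderivation at the called node.
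  So the run has the word $\sem{d}$.
  The only choices of the automaton are among the transitions $(*)$, and they are determined by $d$.
  Conversely, making these choices according to a given complete derivation produces a valid run, by the same induction.
  Finally, the run uses $(*)$ once for each node of $d$, so its weight is $\wt(d)$.
\end{proof}

One of the two automata to be compared can be replaced by a fixed source without storage.
Let $\mathrm{Coin}(\eps) = 0$ and $\mathrm{Coin}(w) = 4^{-|w|}$ for every non-empty $w \in \{0, 1\}^*$.
This is the distribution obtained by tossing a fair coin and stopping with probability $1/2$ after each toss.

\begin{lemma}\label{lem:coin}
  From consistent probabilistic $k$-MCFGs $P_+$ and $P_-$ over $\{0, 1\}$ one can construct a terminating $k$-restricted probabilistic TSA $\cM$ such that $\ser{\cM} = \mathrm{Coin}$ if and only if $\ser{P_+} = \ser{P_-}$.
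\end{lemma}
\begin{proof}
  A \emph{draw} is a random step that does not change the tree stack.
  With probability $1/2$ its result is $\mathit{stop}$, and with probability $1/4$ each its result is the symbol 0 or~1, which is then output.

  The automaton $\cM$ chooses one of $\cM(P_+)$ and $\cM(P_-)$ with equal probability and simulates it, suppressing its output.
  For each suppressed symbol it makes a draw and compares the result with that symbol.
  When the simulation ends, it makes one more draw and compares the result with $\mathit{stop}$.
  If all comparisons succeed, it outputs 1 in the case of $P_+$ and 0 in the case of $P_-$, and halts.
  At the first failed comparison it abandons the simulation, goes on drawing until a $\mathit{stop}$ has been drawn (possibly the draw just made), outputs a fair random bit, and halts.

  On the tree stack, every run of $\cM$ acts like a run of one of the two simulated automata.
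  By the proof of Lemma~\ref{lem:automaton}, $\cM$ is $k$-restricted.
  It is terminating because the grammars are consistent.
  The symbols drawn before the first $\mathit{stop}$ form the word $u$ with probability $4^{-|u|}/2$, independently of the random choices of the simulation.
  Given $u$, the last bit is 1 with probability
  \[
    \frac{\ser{P_+}(u)}{2} + \frac{1}{2} \Big( 1 - \frac{\ser{P_+}(u) + \ser{P_-}(u)}{2} \Big)
    = \frac{1}{2} + \frac{\ser{P_+}(u) - \ser{P_-}(u)}{4}\,.
  \]
  Hence $u0$ and $u1$ both have probability $4^{-|u|-1}$ if and only if $\ser{P_+}(u) = \ser{P_-}(u)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
  Let $k \geq 3$.
  The following problems are undecidable, even if there are only two terminals and all grammars are binary and growing:
  \begin{enumerate}
    \item Given a $\ZZ$-weighted $k$-MCFG with weights $\pm 1$, is its series 0?
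    \item Given two $k$-MCFGs, does every word have the same multiplicity in both?
    \item Given two consistent probabilistic $k$-MCFGs, does every word have the same probability in both?
    \item Given two $k$-restricted TSA with finitely many valid runs for each word, does every word have the same number of valid runs in both?
    \item Given a terminating $k$-restricted probabilistic TSA $\cM$, is $\ser{\cM} = \mathrm{Coin}$?
  \end{enumerate}
  All five problems are $\Pi^0_1$-hard, and the first two are $\Pi^0_1$-complete.
\end{theorem}
\begin{proof}
  Given a Turing machine $T$, let $\Delta = \emptyset$, and let $L = \{\eps\}$ if $T$ halts on the empty input and $L = \emptyset$ otherwise.
  Proposition~\ref{prop:representation} gives a grammar $G$ with $\ser{G} = 0$ if and only if $T$ does not halt.
  This reduces the complement of the halting problem to problem~1, and by Lemmas~\ref{lem:multiplicities} and~\ref{lem:probabilities} to problems 2 and~3.
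  Replacing the terminals by distinct non-empty words of equal length over $\{0, 1\}$ preserves the answers and the stated properties of the grammars.
  Lemmas~\ref{lem:automaton} and~\ref{lem:coin} then give the reductions to problems 4 and~5.
  Problems 1 and~2 are in $\Pi^0_1$ because the coefficients of the series of a growing grammar are computable.
\end{proof}

In particular, no computable function of two grammars bounds the length of a shortest word on which they differ.
The theorem also does not depend on the choice of weights.

\begin{corollary}\label{cor:semiring}
  For every commutative semiring $K$ with $0 \neq 1$, it is undecidable whether two binary, growing $K$-weighted 3-MCFGs have the same series, even if all rules have weight~1.
\end{corollary}
\begin{proof}
  Write $n_K$ for the sum of $n$ copies of $1 \in K$.
  Suppose first that $n_K \neq (n+1)_K$ for all $n \in \NN$, and take the grammars $G_+$ and $G_-$ for a Turing machine $T$ as in the previous proof.
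  If $T$ does not halt, all multiplicities agree.
  If $T$ halts, then by Proposition~\ref{prop:representation} the multiplicities of some word differ by exactly~1, and so their images in $K$ differ.

  Otherwise $n_K = (n+1)_K$ for some $n$.
  Then $m_K = n_K$ for all $m \geq n$, and $n_K \neq 0$ because $0 \neq 1$.
  Given a context-free grammar in Chomsky normal form, take $n$ disjoint copies of it, with initial non-terminals $S_i$, and add the rules $S \to [x_1^1 \#](S_i)$.
  The weight of $w\#$ is then $n_K$ if the given grammar generates $w$, and 0 otherwise.
  So the language equivalence problem for context-free grammars, which is undecidable \cite{BarPerSha61}, reduces to our problem.
\end{proof}

Finally, the places where two grammars differ can be as complicated as computability allows.

\begin{corollary}\label{cor:re}
  A language $L \subseteq \Delta^*$ is recursively enumerable if and only if there are binary, growing 3-MCFGs $G_+$ and $G_-$ with
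  \[
    L = \big\{ u \in \Delta^* \mid \ser{G_+}(u\$v) \neq \ser{G_-}(u\$v) \text{ for some } v \in \{\ta, \#\}^* \big\}\,.
  \]
  Hence there are two fixed 3-MCFGs for which it is undecidable whether their multiplicities agree on all words with a given prefix.
\end{corollary}
\begin{proof}
  Every set of this form is recursively enumerable since multiplicities are computable.
  The converse follows from Proposition~\ref{prop:representation} and Lemma~\ref{lem:multiplicities}.
  The grammars obtained there agree on all words with prefix $u\$$ if and only if $u \notin L$, so a non-recursive $L$ gives the last claim.
\end{proof}

\section{Conclusion}

Derivations with opposite signs allow a multiple context-free grammar of fan-out~3 to multiply and divide a number by constants without ever overestimating the result (cf.\ Section~\ref{sec:arithmetic}).
Together with context-free nesting, this suffices to cancel everything except the correct computations of a register machine (cf.\ Section~\ref{sec:undecidability}).
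Equivalence is therefore undecidable for weighted and probabilistic multiple context-free grammars and restricted tree stack automata, although termination and model checking are decidable for the latter \cite{LiMurOng22}.

The construction needs two components to receive a number and a third one to pass a number on.
It does not settle the problem for fan-out~2, for tree-adjoining grammars, or for context-free grammars.
It also relies on ambiguity, so it does not settle language equivalence for unambiguous grammars or for deterministic restricted tree stack automata.
It does show that a decision procedure for the context-free case would have to use a property that fails at fan-out~3.

\end{document}
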